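# Velocity intermittency in forced two-dimensional turbulence with weak compressibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an arbitrarily weak compressible motion makes the velocity of forced two-dimensional (2D) turbulence intermittent. We consider the Navier–Stokes equation with drag $\alpha$, forced by smooth vortices injected at rate $\lambda$. The vorticity is also carried by a prescribed smooth potential flow, white in time, whose divergence has intensity $\sigma^2<\alpha$. Longitudinal velocity differences scale normally at orders $p<p_*=1+2\alpha/\sigma^2$, and their normalized moments diverge at every order $p\ge p_*$. For $p_*\le p<4p_*-2$ the scaling exponents equal $1-p+\sqrt{1+8\alpha p/\sigma^2}$ to within $1/2+\lambda/\alpha$, uniformly in the viscosity. Velocity jumps of order one occur with a probability bounded above and below by powers of the separation. No inverse cascade is required.

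&nbsp;

In three dimensions (3D), stretching concentrates vorticity into thin cores that are widely held responsible for the anomalous scaling of velocity differences [1]. Incompressible 2D flow has no stretching. Daniel and Rutgers [2] nevertheless measured broad non-Gaussian wings, abrupt velocity changes and nearly 3D exponents in the enstrophy range of a forced soap film. They suggested that both cascades must be present, and listed compressibility among the effects they could not exclude. Cerbus and Goldburg [3] also found intermittency in soap films, estimated that air drag is too weak to explain it, and left its origin open.

Incompressible theory points the other way. Bounds on the vorticity prevent the velocity exponents from falling below their dimensional values [4]. Drag makes *vorticity* differences intermittent [5–7], but velocity differences keep normal scaling [6,8]. Calculations of anomalous exponents from equations of motion mostly concern passive fields, such as a density in a compressible flow [9] or, rigorously and to leading order in a small parameter, a scalar in an incompressible one [10].

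In this letter we establish all three symptoms of intermittency for the quantity measured in Ref. [2], in a model that retains the full nonlinearity and has smooth forcing. We obtain the exact order at which normal scaling fails, and two-sided bounds on the exponents that match to leading order for weak compressibility. We know of no earlier derivation of such exponents for the velocity of a smoothly forced 2D flow.

Let $u$ be the solenoidal velocity in a periodic box of side $2\pi$. Its longitudinal differences and structure functions are

$$
\delta v(r)=[u(x+re)-u(x)]\cdot e,\qquad S_p(r)=\langle|\delta v(r)|^p\rangle .
$$

Both $\langle\cdot\rangle$ and "Prob" refer to the stationary ensemble, with the point $x$ and the unit vector $e$ chosen uniformly. Writing $S_p\sim r^{\zeta_p}$, normal scaling in the enstrophy range means $\zeta_p=p$. The exponents $\zeta_p/\zeta_3$ of extended self-similarity (ESS) are then $p/3$.

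By Kelvin's theorem, the vorticity of a barotropic layer is transported as a density. We model the potential part of the velocity by a Kraichnan flow [11] and study

$$
d\omega+\nabla\cdot\big[\omega\,(u\,dt+\circ\, d\nabla\Phi)\big]=(\nu\Delta\omega-\alpha\omega)\,dt+\sum_j g_j\,\delta(t-t_j)\,dt, \tag{1}
$$

where $u=\nabla^\perp\Delta^{-1}(\omega-\bar\omega)$, $0<\nu\le1$, and $\circ$ denotes the Stratonovich product. The box mean $\bar\omega$ represents a uniform rotation, which contributes nothing to $\delta v$. We work in the frame that turns with it.

The times $t_j$ form a Poisson process of rate $\lambda>0$. The kicks $g_j$ are independent, identically distributed, smooth and uniformly bounded, with $\mathbb E g_j(x)=0$. With positive probability a kick is nonzero and of one sign. An example is a smooth vortex of random sign and position, whose size and strength are arbitrary.

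The potential $\Phi$ is Gaussian, centered and independent of the kicks, with $\mathbb E\,d\Phi(x)\,d\Phi(x')=\mathcal C(x-x')\,dt$. The covariance $\mathcal C$ is smooth, has positive Fourier coefficients at $|k|=1$, and is isotropic at fourth order:

$$
\partial_i\partial_j\partial_k\partial_l\,\mathcal C(0)=\frac{\sigma^2}{8}\,(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}). \tag{2}
$$

Thus $\sigma^2=\Delta^2\mathcal C(0)$ is the intensity of the divergence. One may take $\mathcal C=\frac{\sigma^2}{4}(\cos x_1+\cos x_2)+\frac{\sigma^2}{8}\cos x_1\cos x_2$. We assume $0<\sigma^2<\alpha$. Equation (1) is well posed in $L^2$ by the usual variational theory [12], and the enstrophy balance yields a stationary state by the Krylov–Bogoliubov argument. Our results hold for every stationary state.

Set $p_*=1+2\alpha/\sigma^2>3$ and

$$
\zeta_p^-=1-p+\sqrt{1+\frac{8\alpha p}{\sigma^2}},\qquad
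\zeta_p^+=\frac32-p+\sqrt{\frac14+\frac{8(\alpha p+\lambda)}{\sigma^2}} . \tag{3}
$$

**Theorem.** *Given $p\ge1$ and $\varepsilon>0$, there are positive constants $c,C,r_0$, independent of $\nu$, such that the following hold for $\nu^{1/3}\le r\le r_0$.*

*(i) If $p<p_*$, then $cr^p\le S_p(r)\le Cr^p$. If $p\ge p_*$, then $S_p(r)/r^p\to\infty$ as $r\to0$. Hence $S_p/S_2^{p/2}$ stays bounded if and only if $p<p_*$.*

*(ii) The probability of a velocity jump obeys*

$$
r^{\,p_*+1+\lambda/\alpha}\le{\rm Prob}\{|\delta v(r)|\ge1\}\le r^{\,p_*-\varepsilon}.
$$

*(iii) If $p\ge p_*$, then $S_p(r)\ge r^{\zeta_p^++\varepsilon}$. If also $p<4p_*-2$, then $S_p(r)\le r^{\zeta_p^--\varepsilon}$.*

For $p\ge p_*$ the first square root in Eq. (3) is at least $2p_*-1$, which gives

$$
\zeta_p^-\le p_*,\qquad \zeta_p^+-\zeta_p^-<\frac12+\frac{\lambda}{\alpha}. \tag{4}
$$

The normalized moments therefore diverge at least as a power of $1/r$ once $p>p_*+\frac12+\lambda/\alpha$.

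In the proof, $c$ and $C$ denote positive constants independent of $r$ and $\nu$, and $\|\cdot\|_n$ is the $L^n$ norm. Let $G$ be the mean-zero solution of $-\Delta G=2\pi\delta-1/2\pi$, so that $G(y)+\ln|y|$ is smooth near the origin. Then $u=K*\omega$ with $K=-\nabla^\perp G/2\pi$. This kernel is odd, with $|K(y)|\le C/|y|$ and, near the origin, $|y\cdot K(y)|\le C|y|^2$.

We expand $\nabla\Phi=\sum_k\xi_k(x)B^k_t$ in Fourier modes, with independent Brownian motions $B^k$. By Eq. (2), the relative displacement that this flow gives to two points at separation $y$ has covariance rate

$$
a(y)=2\big[\nabla\nabla\mathcal C(y)-\nabla\nabla\mathcal C(0)\big]=\frac{\sigma^2}{8}\big(|y|^2I+2\,y\otimes y\big)+O(|y|^4). \tag{5}
$$

We begin with the upper bounds. Regard Eq. (1), without kicks, as a linear equation in which $u$ is given. Its solution from data $w$ at time $s$ is $e^{-\alpha(t-s)}$ times the push-forward of $w$ by the flow

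$$
dX=u(t,X)\,dt+\sum_k\xi_k(X)\circ dB^k+\sqrt{2\nu}\,dW,
$$

averaged over an auxiliary Brownian motion $W$ [13]. This evolution preserves sign and contracts $L^1$ at rate $\alpha$. In a stationary state the remote past therefore drops out, and $\omega(t)=\sum_{t_j\le t}\omega_j(t)$, where $\omega_j$ evolves from $g_j$.

Let $J=1/\det\nabla X$ be the compression of a fluid element. Since $u$ is solenoidal, $d\ln J=-\sum_k(\nabla\cdot\xi_k)(X)\circ dB^k$. By homogeneity this process has variance rate $\sum_k(\nabla\cdot\xi_k)^2=\sigma^2$ and Itô drift $-\frac12\sum_k\xi_k\cdot\nabla(\nabla\cdot\xi_k)=\sigma^2/2$, wherever $X$ is. It is thus a Brownian motion with drift, however $u$ depends on $\Phi$. Conditionally on the kicks,

$$
\mathbb E J^q=\exp\big[\tfrac12\sigma^2q(q+1)(t-s)\big]. \tag{6}
$$

Take $0<q\le p-1$ and $n=p/(p-q)$. The $n$th power of the $L^n$ norm of the push-forward of $g$ is $\int|g|^nJ^{n-1}$, and $(n-1)p/n=q$. The inequalities of Jensen and Minkowski then give

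$$
\mathbb E\big[\|\omega_j(t)\|_n^p\,\big|\,\text{kicks}\big]^{1/p}\le Ce^{-\gamma(t-t_j)},\qquad \gamma=\alpha-\frac{\sigma^2q(q+1)}{2p}. \tag{7}
$$

If $\gamma>0$, the Poisson sum $\sum_{t_j\le t} e^{-\gamma(t-t_j)}$ has all moments, so $\mathbb E\|\omega\|_n^p\le C$.

Now apply the Gagliardo–Nirenberg inequality $\|f\|_p\le C\|f\|_n^{1-\theta}\|\nabla f\|_n^\theta$, with $\theta=2/n-2/p<1$, to $f=u(\cdot+re)-u$. We have $\|f\|_n\le r\|\nabla u\|_n$, and $\|\nabla u\|_n\le C\|\omega\|_n$ by the Calderón–Zygmund inequality. Hence

$$
S_p(r)\le Cr^{2-p+2q}\quad\text{if}\quad 0<q\le p-1,\quad q(q+1)<p(p_*-1),\quad 2-p+2q>0. \tag{8}
$$

For $1<p<p_*$ we may take $q=p-1$. This proves the upper bound in (i), with $p=1$ following by Jensen's inequality. Chebyshev's inequality then gives the upper bound in (ii). For $p\ge p_*$ we let $q$ increase to the positive root of $q(q+1)=p(p_*-1)$, which is at most $p-1$. The exponent in Eq. (8) tends to $\zeta_p^-$, which is positive exactly when $p<4p_*-2$. This proves the upper bound in (iii).

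We next show that normal scaling fails at $p_*$ itself; higher orders follow by Jensen's inequality. The argument adapts the closed one-point equation of Bernard [6] and the inviscid balance of Constantin and Ramos [14].

Suppose that $S_{p_*}(r)/r^{p_*}$ stays bounded along a sequence with $r,\nu\to0$. Since $\mathbb E\|\omega\|_3^3\le C$, a subsequence of the stationary laws converges weakly on $H^{-1}$, and the limit has $\mathbb E\|\omega\|_2^2<\infty$. In a Skorokhod representation, $\delta v/r$ tends to the strain $e\cdot(e\cdot\nabla)u$ as a distribution in $x$. Lower semicontinuity, Korn's inequality and the finiteness of all moments of $\bar\omega$ show that the limit satisfies

$$
\mathbb E\|\omega\|_{p_*}^{p_*}<\infty. \tag{9}
$$

Let a subscript $\ell$ denote mollification at scale $\ell$, and let $\beta$ be a $C^2$ function with $\beta''$ of compact support. Put $R_k=[\nabla\cdot(\xi_k\omega)]_\ell-\xi_k\cdot\nabla\omega_\ell$. Itô's formula and stationarity give

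$$
\begin{aligned}
0=\mathbb E\int\Big\{&\beta'(\omega_\ell)\big(\nu\Delta\omega_\ell-\alpha\omega_\ell-[\nabla\cdot(u\omega)]_\ell\big)
+\tfrac12\beta''(\omega_\ell)\sum_k\big(R_k^2+2R_k\,\xi_k\cdot\nabla\omega_\ell\big)\\
&+\lambda\big[\beta(\omega_\ell+g_\ell)-\beta(\omega_\ell)\big]\Big\},
\end{aligned}
$$

where $g$ is a kick independent of $\omega$. Because $\nabla\cdot(u\omega)={\rm curl}\,\nabla\cdot(u\otimes u)$, each integral is continuous on $H^{-1}$ at fixed $\ell$, with at most quadratic growth. The third-moment bound lets us pass to the limit law, where the identity holds with $\nu=0$.

Now let $\ell\to0$. By the commutator lemma of DiPerna and Lions [15], $[\nabla\cdot(u\omega)]_\ell-u\cdot\nabla\omega_\ell\to0$ in $L^1$ and $R_k\to\omega\,\nabla\cdot\xi_k$ in $L^2$. The respective norms are bounded by $C\|\omega\|_2^2$ and $C\|\nabla\xi_k\|_\infty\|\omega\|_2$. The term $\beta'(\omega_\ell)\,u\cdot\nabla\omega_\ell$ integrates to zero.

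For the cross term, the identity $\sum_k\xi_k(x)\otimes[\xi_k(x')-\xi_k(x)]=-\frac12a(x-x')$ implies $\|\sum_kR_k\xi_k\|_2\le C\ell\|\omega\|_2$. Moreover $\ell\|\nabla\omega_\ell\|_2$ is bounded by $C\|\omega\|_2$ and tends to zero. Dominated convergence leaves

$$
\mathbb E\int\Big\{\tfrac12\sigma^2\omega^2\beta''(\omega)-\alpha\omega\beta'(\omega)+\lambda\big[\beta(\omega+g)-\beta(\omega)\big]\Big\}=0 . \tag{10}
$$

By Eq. (9) we may let $\beta$ increase to $|\omega|^{p_*}$, by removing a cutoff from its second derivative. The first two terms then cancel. The third is strictly positive, by strict convexity and $\mathbb Eg=0$. This contradiction proves the divergence in (i).

The remaining lower bounds come from events in which a single vortex is squeezed to the size $r$. Fix $q>5/4$ and put $\kappa=\sigma^2(q/2+1/8)$. We claim that for every $\varepsilon>0$, all sufficiently small $r$ and all $\nu\le r^3$,

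$$
{\rm Prob}\big\{|\delta v(r)|\ge r^{\alpha/\kappa-1+\varepsilon}\big\}\ \ge\ r^{\,2+(\lambda+\sigma^2q^2/2)/\kappa+\varepsilon}. \tag{11}
$$

Equation (6) does not suffice for this, because intense vorticity may be drawn into filaments that induce little velocity. We control the size of the vortex through its moment of inertia and its energy, the classical tools for concentrated Euler vortices [16,17]. No stability property of the vortex is needed.

We first specify the kicks. Since $q>5/4$, we can take $\varepsilon$ so small that $3(\kappa-2\varepsilon)>(q+1)\sigma^2$. Define

$$
c_0=\frac{\varepsilon}{4\kappa},\qquad N=\sqrt{32/c_0},\qquad T_0=\frac{\ln(N/r)}{\kappa-2\varepsilon}.
$$

We require the last kick before the observation to have age $T\in[T_0,T_0+1]$, to be of one sign, and to have circulation $\Gamma$ with $|\Gamma|\ge c$. Placing the origin of time at this kick, we also require $\sum_{t_j<0}e^{(\alpha-\sigma^2/2)t_j}\le T_0^{-3}$. By Markov's inequality, this last condition holds with probability at least $1/2$ given that the preceding interval of length $C\ln T_0$ contains no kick. The requirements together have probability at least

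$$
T_0^{-C}e^{-\lambda T_0}. \tag{12}
$$

From now on we condition on such a sequence of kicks.

For $0\le s\le T$ write $\omega(s)=\Gamma e^{-\alpha s}m_s$ and $m=\mu+\rho$, where $\mu$ comes from the last kick and $\rho$ from the earlier ones. Then $\mu_s$ is a probability density and $\mu_0\le C$. The $L^1$ contraction, and Eq. (7) with $p=n=2$, give

$$
\|\rho_s\|_1\le T^{-2},\qquad \mathbb E\|m_0\|_2^2\le C. \tag{13}
$$

Next we change the law $\mathbb P$ of the noise to a law $\mathbb Q$, using Girsanov's theorem. On a short interval $[0,\tau]$ we add the velocity $(A/\tau)\nabla(\cos x_1+\cos x_2)$, which is allowed because the modes $|k|=1$ are excited. The constants $A$ and $\tau$ will be chosen independently of $T$.

On $[\tau,T]$, let $Z$ be a tracer of the potential flow alone, with $Z_\tau=0$. We tilt by the exponential martingale of $-q\sum_k\int(\nabla\cdot\xi_k)(Z)\,dB^k$. This adds the velocity $b(x-Z)$, where

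$$
b(y)=-q\,\nabla\Delta\mathcal C(y)=-\tfrac12q\sigma^2y+O(|y|^3).
$$

Under $\mathbb Q$, the variable $\ln(d\mathbb Q/d\mathbb P)$ is Gaussian, with mean $\sigma^2q^2T/2+O(1)$ and variance $O(T)$. For large $T$, any event $\mathcal E$ with $\mathbb Q(\mathcal E)\ge3/4$ therefore has

$$
\mathbb P(\mathcal E)\ge\tfrac12e^{-(\sigma^2q^2/2+\varepsilon)T}. \tag{14}
$$

The function $\Delta^2\mathcal C$ is positive definite and hence largest at the origin, so $\nabla\cdot b\ge-q\sigma^2$. The calculation leading to Eq. (6) now gives

$$
\mathbb E_{\mathbb Q}\|m_s\|_2^2\le Ce^{2A}e^{(q+1)\sigma^2s}. \tag{15}
$$

We now show that under $\mathbb Q$ most of the vortex stays near $Z$. By the symmetrization of Delort and Schochet [18], the nonlinear term contributes to the rate of change of $\int fm$ the amount

$$
\tfrac12\Gamma e^{-\alpha s}\iint\big[\nabla f(x)-\nabla f(x')\big]\cdot K(x-x')\,m(x)\,m(x')\,dx\,dx', \tag{16}
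$$

whose kernel is bounded by $C\|f\|_{C^2}$.

Let $\mathcal L=\frac12a:\nabla\nabla+b\cdot\nabla$. Equation (5) gives $\mathcal L|y|^2=(\frac12-q)\sigma^2|y|^2+O(|y|^4)$, which is nonpositive on some small disc $|y|\le2d$. Put $V(y)=\psi(|y|^2)$, where $\psi$ is smooth, concave and nondecreasing, with $\psi(z)=z$ for $z\le d^2$ and $\psi$ constant for $z\ge4d^2$. Then $\mathcal LV\le0$ everywhere. We estimate the truncated moment of inertia

$$
D(s)=\mathbb E_{\mathbb Q}\int V(x-Z_s)\,\mu_s(x)\,dx .
$$

Let $F_t$ be the flow of $\nabla(\cos x_1+\cos x_2)$, which attracts almost every point to the origin. On $[0,\tau]$ we test $m$ against $V\circ F_{A(1-s/\tau)}$. The time derivative of this function cancels the added velocity. The drifts due to noise, viscosity and Eq. (16) are bounded by a constant $C_A$ independent of $\tau$. Hence

$$
D(\tau)\le C\int V\circ F_A\,dx+C_A\tau+CT^{-2}.
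$$

Given $\eta>0$, we choose $A$ large and then $\tau$ small, so that $D(\tau)\le\eta$ for large $T$.

On $[\tau,T]$ we test $m$ against $V(x-Z_s)$. Write $y=x-Z$ and $y'=x'-Z$. The kernel in Eq. (16) is then at most $C[V(y)+V(y')]$ in modulus. Indeed, if $|y|,|y'|\le d$ it equals $2(y-y')\cdot K(y-y')=O(|y-y'|^2)$, and otherwise $V(y)+V(y')\ge d^2$. The rest of the drift is $\int(\mathcal LV+\nu\Delta V)\,m\le C(T^{-2}+\nu)$, and $\nu\le T^{-2}$ for small $r$. Consequently

$$
D(s)\le\eta+\frac CT+C\int_\tau^se^{-\alpha s'}D(s')\,ds'.
$$

The weight $e^{-\alpha s'}$ is integrable, so Gronwall's inequality yields

$$
D(s)\le C(\eta+1/T),\qquad \tau\le s\le T, \tag{17}
$$

with $C$ independent of $\eta$, $A$ and $\tau$.

The energy turns this modest confinement into exponential contraction. Let

$$
H(s)=\iint G(x-x')\,m_s(x)\,m_s(x')\,dx\,dx'\ \ge0 .
$$

Its balance under a Kraichnan flow was used for a different purpose in Ref. [19]. The nonlinear term leaves $H$ unchanged, because $u$ is perpendicular to $\nabla G*m$. Viscosity contributes at least $-4\pi\nu\|m\|_2^2$ to its rate of change. The noise and the tilt contribute a martingale and the drift $\iint h\,m\,m$, where

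$$
h=\tfrac12a(y-y'):\nabla\nabla G(y-y')+\big[b(y)-b(y')\big]\cdot\nabla G(y-y').
$$

The coefficient of $dB^k$ in the martingale is $\iint[\xi_k(x)-\xi_k(x')]\cdot\nabla G(x-x')\,m\,m$. It is at most $C\|\nabla\xi_k\|_\infty$ in modulus, so the martingale has variance at most $CT$. All these kernels remain uniformly bounded when $G$ is mollified, which justifies Itô's formula.

Inserting $G=-\ln|y|+{}$smooth and Eq. (5), we find that the first term of $h$ is $\sigma^2/8$ and the second is $q\sigma^2/2$, up to $O(|y|^2+|y'|^2)$. Since $h$ is bounded, it follows that $|h-\kappa|\le C[V(y)+V(y')]$ everywhere. Equations (13), (15) and (17), with $H(\tau)\ge0$, give for large $T$

$$
\mathbb E_{\mathbb Q}\big[\kappa T-H(T)\big]_+\le C\eta T+C\sqrt T+Ce^{2A}\nu\,e^{(q+1)\sigma^2T}.
$$

The last term tends to zero, since $\nu\le r^3\le Ce^{-3(\kappa-2\varepsilon)T}$. We fix $\eta$ sufficiently small and apply Markov's inequality here and in Eq. (15). For small $r$, the event

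$$
\mathcal E=\big\{H(T)\ge(\kappa-\varepsilon)T,\quad \|m_T\|_2^2\le e^{3\kappa T}\big\}
$$

then has $\mathbb Q(\mathcal E)\ge3/4$, so Eq. (14) applies to it.

On $\mathcal E$ the vortex has a core of radius $R=e^{-(\kappa-2\varepsilon)T}$. To see this, divide the pairs $(x,x')$ in $H(T)$ by their separation. Pairs farther apart than $R$ contribute at most $(\kappa-2\varepsilon)T+C$. By Young's inequality, pairs closer than $e^{-2\kappa T}$ contribute at most $CTe^{-4\kappa T}\|m_T\|_2^2\le1$. The remaining pairs have $|G|\le2\kappa T+C$ and must supply at least $\varepsilon T-C$, so their mass under $|m|\otimes|m|$ is at least $\varepsilon/3\kappa$. By Eq. (13), some disc $B(x_0,R)$ therefore carries $\mu$-mass at least $c_0$.

Such a core produces large longitudinal differences. Let $[f]_r(x)$ be the average of $f$ over $B(x,r)$. For solenoidal $u$, the divergence theorem gives

$$
[u]_r-u=2\,{\rm avg}_e\,(\delta v\;e). \tag{18}
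$$

Choose $0\le\varphi\le1$, equal to one on $B(x_0,R)$ and supported in $B(x_0,2R)$, with $|\nabla\varphi|\le2/R$. Since $r\ge NR$ and $|[m]_r|\le2/\pi r^2$,

$$
\int\varphi\,(m-[m]_r)\ge c_0-T^{-2}-8/N^2\ge c_0/2 .
$$

The function $\omega-[\omega]_r$ is the curl of $u-[u]_r$. Integrating by parts and using Eq. (18), we obtain

$$
{\rm avg}_e\int_{B(x_0,2R)}|\delta v|\,dx\ge c_1Re^{-\alpha T}
$$

for a constant $c_1>0$.

Let $\Sigma$ be the set of pairs $(x,e)$ with $x\in B(x_0,2R)$ and $|\delta v|\ge c_1e^{-\alpha T}/8\pi R$. It contributes at least $\frac12c_1Re^{-\alpha T}$ to the last integral. On the other hand, $|K(y)|\le C/|y|$ implies $\int_U|u|\le C\|\omega\|_1|U|^{1/2}$ for every set $U$. The contribution of $\Sigma$ is thus at most $Ce^{-\alpha T}|\Sigma|^{1/2}$, and so $|\Sigma|\ge cR^2$.

Multiplying by the probabilities (12) and (14), and noting that $R$ is comparable to $r$, we arrive at

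$$
{\rm Prob}\big\{|\delta v(r)|\ge ce^{-\alpha T_0}/r\big\}\ge c\,r^2\,T_0^{-C}\,e^{-(\lambda+\sigma^2q^2/2+\varepsilon)T_0}.
$$

Substituting $T_0$ and renaming the arbitrarily small $\varepsilon$ proves Eq. (11).

The theorem now follows from suitable choices of $q$. For (ii), take $\kappa$ slightly above $\alpha$, so that $q$ is slightly above $2\alpha/\sigma^2-1/4>7/4$. For small $\varepsilon$ the threshold in Eq. (11) exceeds one. The exponent on the right is arbitrarily close to $p_*+\frac12+\lambda/\alpha+\sigma^2/32\alpha$, which is less than $p_*+1+\lambda/\alpha$.

For (iii), Eq. (11) bounds $S_p$ from below by a power of $r$ with exponent arbitrarily close to

$$
2-p+\frac{\alpha p+\lambda+\sigma^2q^2/2}{\sigma^2(q/2+1/8)} .
$$

This is smallest at the positive root of $q^2+q/2=2(\alpha p+\lambda)/\sigma^2$. That root exceeds $2$ when $p\ge p_*$, and the minimum is $2-p+2q=\zeta_p^+$.

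For the lower bound in (i), Eq. (11) gives $S_p\ge c$ on some fixed interval $[r_1,2r_1]$, for all $\nu\le r_1^3$. Every $r\le r_1$ has an integer multiple $jr$ in this interval, and $S_p(jr)\le j^pS_p(r)$ by Minkowski's inequality. Hence $S_p(r)\ge cr^p$, which completes the proof. ∎

Since $\zeta_3=3$, the ESS exponents are exactly $p/3$ below $p_*$. For $p_*\le p<4p_*-2$, every limit point of $\ln S_p/\ln S_3$ lies between $\zeta_p^-/3$ and $\zeta_p^+/3$. As an example, $\sigma^2=\alpha/2$ and $\lambda=\alpha$ give $p_*=5$ and an eighth-order ESS exponent between $1.45$ and $1.84$, in place of $8/3$. Within our range of $\sigma$, the ordinary flatness $S_4/S_2^2$ diverges exactly when $\sigma^2\ge2\alpha/3$. By Eq. (4), the bounds merge at leading order when $\sigma\to0$ with $\alpha$, $\lambda$ and $z=p/p_*$ fixed:

$$
\frac{\zeta_p}{p_*}\longrightarrow
\begin{cases}
z, & 0<z\le1,\\
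2\sqrt z-z, & 1\le z<4 .
\end{cases}
$$

This limiting curve does not depend on the forcing.

These results are consistent with the incompressible theory. At $\sigma=0$ we have $J=1$, and the derivation of Eq. (8) gives $S_p\le Cr^p$ at all orders, in agreement with Refs. [4,6,8]. The incompressible limit is singular, because the anomaly moves to higher orders but is present for every $\sigma>0$ in our range. The injected vortices may also be as large as the box, which leaves no room for an inverse cascade. In this model, therefore, the coexistence of two cascades proposed in Ref. [2] is not necessary for intermittency.

The closest earlier calculation is that of Bec, Gawędzki and Horvai [9], who derived multifractal exponents for a passive density from the large deviations of a compressible flow. Amplification of vorticity by random convergence has also been modeled for tropical storms [20]. What is added here is control of an active density, whose self-induced strain becomes much stronger than the imposed flow, and of the velocity differences that it generates.

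The model has limits as a description of a soap film. Its potential flow is prescribed and white in time, whereas the elasticity of a real film resists sustained compression. The exponents found here eventually decrease with $p$, so they do not reproduce the log-Poisson curve reported in Ref. [2]. We have shown that compressibility can cause velocity intermittency, but not that it did so in that experiment. We also have not closed the gap in Eq. (4), reached the viscous scale $\nu^{1/2}$, or treated the inverse cascade range.

In conclusion, a weak smooth compressible flow restores vortex stretching to forced 2D turbulence, with three consequences for longitudinal velocity differences. Their normalized moments diverge from the order $1+2\alpha/\sigma^2$ on. Jumps of order one have power-law probability. The high-order exponents follow an explicit nonlinear law up to a bounded error. Simultaneous measurements of thickness and velocity could test the mechanism, which places the strongest events at thickened vortex cores.

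&nbsp;

[1] U. Frisch, *Turbulence* (Cambridge University Press, 1995).

[2] W. B. Daniel and M. A. Rutgers, arXiv:nlin/0005008 (2000).

[3] R. T. Cerbus and W. I. Goldburg, Phys. Fluids **25**, 105111 (2013).

[4] G. L. Eyink, Phys. Rev. Lett. **74**, 3800 (1995); Physica D **91**, 97 (1996).

[5] K. Nam, E. Ott, T. M. Antonsen, and P. N. Guzdar, Phys. Rev. Lett. **84**, 5134 (2000).

[6] D. Bernard, Europhys. Lett. **50**, 333 (2000).

[7] G. Boffetta, A. Celani, S. Musacchio, and M. Vergassola, Phys. Rev. E **66**, 026304 (2002); Y.-K. Tsang, E. Ott, T. M. Antonsen, and P. N. Guzdar, Phys. Rev. E **71**, 066313 (2005).

[8] P. Perlekar and R. Pandit, New J. Phys. **11**, 073003 (2009).

[9] J. Bec, K. Gawędzki, and P. Horvai, Phys. Rev. Lett. **92**, 224501 (2004).

[10] S. Armstrong and S. Zahedi, arXiv:2612.50939.

[11] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968); G. Falkovich, K. Gawędzki, and M. Vergassola, Rev. Mod. Phys. **73**, 913 (2001). For noise that preserves Kelvin's theorem, see D. D. Holm, Proc. R. Soc. A **471**, 20140963 (2015).

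[12] A. Agresti and M. Veraar, Probab. Theory Relat. Fields **188**, 957 (2024).

[13] H. Kunita, *Stochastic Flows and Stochastic Differential Equations* (Cambridge University Press, 1990).

[14] P. Constantin and F. Ramos, Commun. Math. Phys. **275**, 529 (2007).

[15] R. J. DiPerna and P.-L. Lions, Invent. Math. **98**, 511 (1989).

[16] C. Marchioro and M. Pulvirenti, Commun. Math. Phys. **154**, 49 (1993).

[17] B. Turkington, Arch. Ration. Mech. Anal. **97**, 75 (1987).

[18] J.-M. Delort, J. Amer. Math. Soc. **4**, 553 (1991); S. Schochet, Commun. Partial Differ. Equ. **20**, 1077 (1995).

[19] M. Coghi and M. Maurelli, arXiv:2308.03216 (2023).

[20] H. Fu and M. O'Neill, J. Atmos. Sci. **78**, 4143 (2021).
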